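\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\trace}{\operatorname{trace}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\glc}[1]{\mathfrak{gl}_{#1}(\cn)}
\newcommand{\slc}[1]{\mathfrak{sl}_{#1}(\cn)}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Un}{\mathbf{U}}

\begin{document}

\title[Harmonic morphisms from the classical Lie groups]
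{A short construction of harmonic morphisms\\ from the classical Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gudmundsson and Sakovich showed that eigenfamilies generate harmonic
morphisms, and found such families on the classical compact Lie groups
and their non-compact duals. We give short elementary proofs of both
results. The first follows from the definition of a harmonic morphism
by one use of the chain rule. The second follows from the fact that
commuting matrices preserve each other's eigenspaces. This argument is
the same for all the groups, compact or not, and needs no bases, root
systems or duality.
\end{abstract}

\maketitle

\section{Introduction}

The regular fibres of a complex valued harmonic morphism on a
Riemannian manifold are minimal submanifolds of codimension two. This
is one reason to look for explicit examples of such maps. The general
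theory can be found in the book \cite{BW} of Baird and Wood.

Many of the known examples come from the paper \cite{GS} of Gudmundsson
and Sakovich, whose main result has two parts. The first is a method:
on a semi-Riemannian manifold, two homogeneous polynomials of equal
degree in the members of an {\it eigenfamily} have a harmonic morphism
as their quotient \cite[Theorem 2.5]{GS}. The second supplies
eigenfamilies on the compact groups
$$\SO(n),\ \ \SU(n)\ \ \text{and}\ \ \Sp(n),$$
see \cite[Theorems 4.2, 4.3, 5.2, 6.2]{GS}, and on their non-compact duals
$$\SL_n(\rn),\ \SU^*(2n),\ \Sp(n,\rn),\ \SO^*(2n),\
\SO(r,s),\ \SU(r,s),\ \Sp(r,s).$$
We simplify the proofs of both parts.

In \cite{GS} the first part is derived from a lemma on products, an
induction on the degree, a lemma on quotients and Fuglede's
characterization \cite{Fug} of harmonic morphisms. The eigenvalues of
the polynomials were later made explicit in \cite{GG}, and rational
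exponents are treated in \cite{Gud}. We replace all four steps by one
observation: on holomorphic functions of an eigenfamily, the Laplacian
differentiates only along rays through the origin. Horizontal
conformality never has to be checked. The tools are classical.
Composing with holomorphic functions goes back to Jacobi \cite{Jac},
and the chain rule we use also lies behind Gudmundsson's result on
orthogonal harmonic families, see \cite[Theorem 2.6]{GS}.

The second part is proved in \cite{GS} by summing over an explicit
basis of each compact Lie algebra, and then passing to the non-compact
groups by a duality principle. Gudmundsson, Svensson and Ville
\cite{GSV} replaced the sums by Schur's lemma, applied to a symmetric
or exterior square for each compact group. The shortest argument we
know, and the closest to ours, is due to Riedler \cite{Rie}; we know it
from Gudmundsson and Munn \cite[Lemmas 3.5 and 6.1]{GM}. If $v$ is a
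highest weight vector of an irreducible representation of a compact
group, then $v\otimes v$ lies in an irreducible summand of the tensor
square, and there the Casimir operator is a scalar.

We borrow from that argument the passage to the tensor square and the
final polarization. The representation theory is replaced by a single
explicit matrix whose largest eigenvalue is simple. The only property
of the metric we use is that left and right translations are
isometries. Thus the formula for the Laplacian, irreducibility and
highest weight theory all drop out. So does compactness, and for this
reason the duality principle \cite[Theorem 7.1]{GS} is neither needed
nor reproved.

One correction is necessary. Theorem 2.5 of \cite{GS} also says that
the quotient is non-constant and densely defined whenever the two
polynomials are linearly independent. In that generality this is false,
see Example \ref{exam:counter}. We prove that the quotient is a
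harmonic morphism with no added hypothesis, and we prove the two
further claims in a corrected form.

All manifolds and maps are smooth. Elements of $\cn^N$ are row vectors,
and the standard facts on classical groups that we use are in \cite{Kna}.

\section{Harmonic Morphisms}

Let $(M,g)$ be a semi-Riemannian manifold. Extend its Laplacian
$\tau=\operatorname{div}\grad$ complex linearly, and its metric complex
bilinearly. For $\phi,\psi:M\to\cn$ write
$\kappa(\phi,\psi)=g(\grad\phi,\grad\psi)$, so that
\begin{equation}\label{eq:product}
\tau(\phi\psi)=\tau(\phi)\psi+2\kappa(\phi,\psi)+\phi\,\tau(\psi).
\end{equation}

\begin{definition}
A map $\phi:M\to\cn$ is a {\it harmonic morphism} if
$\tau(f\circ\phi)=0$ on $\phi^{-1}(U)$ whenever $U\subset\cn$ is open
and $f:U\to\rn$ is harmonic.
\end{definition}

\begin{definition}[\cite{GS}]
A set $\E$ of functions $M\to\cn$ is an {\it eigenfamily}, with
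eigenvalues $\lambda,\mu\in\cn$, if all $\phi,\psi\in\E$ satisfy
$$\tau(\phi)=\lambda\phi\ \ \text{and}\ \ \kappa(\phi,\psi)=\mu\phi\psi.$$
\end{definition}

The first part of the result of Gudmundsson and Sakovich is the following.

\begin{theorem}\label{theo:rational}
Let $\{\phi_1,\dots,\phi_n\}$ be an eigenfamily on a semi-Riemannian
manifold $(M,g)$ and put $\Phi=(\phi_1,\dots,\phi_n)$. Let
$P,Q:\cn^n\to\cn$ be homogeneous polynomials of the same degree $d>0$.
\begin{enumerate}
\item[(i)] The quotient $P(\Phi)/Q(\Phi)$ is a harmonic morphism on the
open set $$\Omega=\{x\in M\ |\ Q(\Phi(x))\neq 0\}.$$
\item[(ii)] Suppose that $M$ is connected, and that either $g$ is
Riemannian or $M$ and $\Phi$ are real analytic. Then $\Omega$ is dense
and the quotient is non-constant if and only if the functions $P(\Phi)$
and $Q(\Phi)$ are linearly independent.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:proof}. The next example
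explains the form of (ii).

\begin{example}\label{exam:counter}
On the Euclidean plane $\cn$ the components of
$\Phi(w)=(1,w,w^2)$ form an eigenfamily with $\lambda=\mu=0$. The
linearly independent polynomials $P=z_1z_3$ and $Q=z_2^2$ give a
constant quotient, and for $Q=z_1z_3-z_2^2$ the set $\Omega$ is empty.
So independence must be asked of the functions $P(\Phi)$ and $Q(\Phi)$.

On the plane with metric $ds^2-dt^2$ let $\Phi=(1,b(s-t))$, where
$b\neq 0$ is smooth with compact support. This is again an eigenfamily
with $\lambda=\mu=0$. For $P=z_1$ and $Q=z_2$ the functions $P(\Phi)$
and $Q(\Phi)$ are independent, but $\Omega$ lies in a strip. So for
indefinite metrics smoothness is not enough in (ii).
\end{example}

\section{The Lie subgroups of $\GL_N(\cn)$}

Let $G$ be a real Lie subgroup of $\GL_N(\cn)$ with Lie algebra $\g$,
and let $\g^\cn$ be the complex span of $\g$ in $\glc N$. For
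$p,a\in\cn^N$ and a complex subspace $V$ of $\cn^N$ we define functions
on $G$ by
$$\phi_{p,a}(x)=p\,x\,a^t=\trace(p^tax^t),\qquad
\E_V(p)=\{\phi_{p,a}\ |\ a\in V\}.$$
When $V=\cn^N$ we write $\E(p)$ for $\E_V(p)$.

\begin{definition}
A non-zero row vector $p$ is {\it dominant} if there is a
diagonalizable matrix $H\in\g^\cn$, with real eigenvalues
$$h_1>h_2\ge\dots\ge h_N,$$
such that $pH=h_1p$. For a non-zero column vector $a^t$ we require
$Ha^t=h_1a^t$ instead.
\end{definition}

Dominant vectors are our substitute for highest weight vectors. To
find them for the classical groups, let $B$ be an $N\times N$ matrix
that is symmetric or skew-symmetric and satisfies $B^2=\pm I$. Put
$$(y,z)=yBz^t\ \ \text{and}\ \ \g_B=\{Z\in\glc N\ |\ ZB+BZ^t=0\}.$$
A vector $p$ is {\it isotropic} if $(p,p)=0$, and a subspace is
isotropic if all its vectors are. If $B$ is skew-symmetric then every
vector is isotropic.

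\begin{lemma}\label{lemm:dominant}
Let $p\in\cn^N$ be non-zero. Then $p$ and $p^t$ are dominant if
\begin{enumerate}
\item[(i)] $\g^\cn$ is $\glc N$ or $\slc N$, or
\item[(ii)] $\g^\cn=\g_B$ and $p$ is isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $q$ with $pq^t=1$. Then $q^tp$ is a projection of rank one
fixing $p$, and we take $H=q^tp-I/N$.

(ii) Choose $q$ with $(p,q)=1$. After subtracting $\frac12(q,q)p$ from
it, we may assume that $q$ is isotropic. The plane spanned by $p$ and
$q$ is non-degenerate, so we can define $H$ by
$$pH=p,\qquad qH=-q,\qquad yH=0\ \ \text{for}\ \ y\perp p,q.$$
Then $(yH,z)+(y,zH)=0$ for all $y,z$, which says that $H\in\g_B$.

For the column $p^t$ use $H^t$. This lies in $\g^\cn$ as well: in case
(ii), multiplying $HB+BH^t=0$ by $B$ from the left and from the right
gives $BH+H^tB=0$.
\end{proof}

\begin{theorem}\label{theo:general}
Let $G$ carry a bi-invariant semi-Riemannian metric. If $p$ is
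dominant, or if $a^t$ is dominant for every non-zero $a\in V$, then
$\E_V(p)$ is an eigenfamily on $G$.
\end{theorem}

\begin{proof}
Consider the matrix valued homomorphisms $\rho_1(x)=x$ and
$\rho_2(x)=x\otimes x$. For $k=1,2$ apply $\tau$ to each entry of
$\rho_k$, and let $C_k=\tau(\rho_k)(I)$. Left and right translations
are isometries, so they commute with $\tau$. Hence
\begin{equation}\label{eq:commute}
\tau(\rho_k)(x)=\rho_k(x)\,C_k=C_k\,\rho_k(x)\qquad(x\in G).
\end{equation}
Differentiating the second equality at $x=I$ shows that $C_1$ commutes
with $H$, and $C_2$ with $H\otimes I+I\otimes H$, for all $H\in\g$. By
linearity this holds for all $H\in\g^\cn$.

Suppose that $p$ is dominant, with matrix $H$. Then $p$ spans an
eigenspace of $H$. The matrix $H\otimes I+I\otimes H$ has the
eigenvalues $h_i+h_j$, and $2h_1$ occurs only once among them, so
$p\otimes p$ spans one of its eigenspaces. Commuting matrices preserve
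each other's eigenspaces, so there are $c_1,c_2\in\cn$ with
$$p^{\otimes k}\,C_k=c_k\,p^{\otimes k}.$$
Under the other hypothesis the same argument gives
$C_k(a^t)^{\otimes k}=c_k(a^t)^{\otimes k}$ for every non-zero
$a\in V$. Here $c_k$ does not depend on $a$, since it is continuous on
the connected set $V\setminus\{0\}$ and $C_k$ has finitely many
eigenvalues.

Now $\phi_{p,a}^k=p^{\otimes k}\rho_k\,(a^t)^{\otimes k}$, so in both
cases \eqref{eq:commute} gives
$$\tau(\phi)=c_1\phi\ \ \text{and}\ \ \tau(\phi^2)=c_2\phi^2$$
for all $\phi$ in the vector space $\E_V(p)$. Polarization gives
$\tau(\phi\psi)=c_2\phi\psi$, and then \eqref{eq:product} gives
$\kappa(\phi,\psi)=(\frac12c_2-c_1)\phi\psi$.
\end{proof}

\section{The Riemannian Lie groups $\SO(n)$, $\SU(n)$ and $\Sp(n)$}

We give the compact groups their standard bi-invariant metric
$\re\trace ZW^*$. We regard $\Sp(n)$ as the group of unitary
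$2n\times 2n$ matrices of the form
$$x=\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix},
\ \ \text{and put}\ \
J_n=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$

\begin{theorem}\label{theo:compact}
For a non-zero vector $p$ the following sets are eigenfamilies:
\begin{enumerate}
\item[(i)] $\E_V(p)$ on $\SO(n)$, if $V\subset\cn^n$ is isotropic for $B=I_n$,
\item[(ii)] $\E(p)$ on $\SO(n)$, if $p\in\cn^n$ is isotropic for $B=I_n$,
\item[(iii)] $\E(p)$ on $\Un(n)$ and on $\SU(n)$, for any $p\in\cn^n$,
\item[(iv)] $\E(p)$ on $\Sp(n)$, for any $p\in\cn^{2n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\SO(n)$, $\Un(n)$, $\SU(n)$ and $\Sp(n)$ the algebra $\g^\cn$ is
$\g_{I_n}$, $\glc n$, $\slc n$ and $\g_{J_n}$, respectively. Apply
Lemma \ref{lemm:dominant} and Theorem \ref{theo:general}.
\end{proof}

These four statements contain Theorems 4.2, 4.3, 5.2 and 6.2 of
\cite{GS}, in that order. For the last one, note that for
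$p,a,b\in\cn^n$ we have
$$\trace(p^taz^t+p^tbw^t)
=\begin{pmatrix}p&0\end{pmatrix}x\begin{pmatrix}a&b\end{pmatrix}^t.$$

\begin{example}
Let $G$ be $\Sp(n)$, or $\SU(n)$ with $n\ge2$, and let $p\neq0$. The
components of $\Phi(x)=px$ belong to $\E(p)$, and $\Phi$ maps $G$ onto
a sphere centred at the origin. No non-zero homogeneous polynomial
vanishes on that sphere. So here any two linearly independent
homogeneous polynomials of the same degree give a non-constant harmonic
morphism $P(px)/Q(px)$ on an open and dense subset of $G$. On $\SO(n)$,
with $p$ isotropic, the polynomial $Q=z_1^2+\dots+z_n^2$ satisfies
$Q(px)=0$, so the condition in Theorem \ref{theo:rational}(ii) cannot
be left out.
\end{example}

\section{The semi-Riemannian dual groups}

Let $I_{rs}=\operatorname{diag}(-I_r,I_s)$ and
$K_{rs}=\operatorname{diag}(I_{rs},I_{rs})$. We use the same matrix
realizations as \cite[Section 8]{GS}. The groups
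$$\SL_n(\rn),\ \ \SU^*(2n)\ \ \text{and}\ \ \SU(r,s)$$
have $\g^\cn=\slc N$, with $N=n$, $2n$ and $r+s$. The other four have
$\g^\cn=\g_B$. Each consists of the matrices $x$ with $xBx^t=B$ in the
ambient group listed below.
$$
\begin{array}{l|l|l|l}
G&\text{ambient group}&B&\text{type of }B\\ \hline
\SO(r,s)&\SL_{r+s}(\rn)&I_{rs}&\text{symmetric}\\
\SO^*(2n)&\SU(n,n)&I_{nn}J_n&\text{symmetric}\\
\Sp(n,\rn)&\SL_{2n}(\rn)&J_n&\text{skew}\\
\Sp(r,s)&\{x\ |\ xK_{rs}x^*=K_{rs}\}&J_{r+s}K_{rs}&\text{skew}
\end{array}
$$
In all seven cases $\g$ is stable under $Z\mapsto Z^*$. The conjugation
invariant form $\re\trace ZW$ is therefore non-degenerate on $\g$, and
it defines the standard bi-invariant semi-Riemannian metric on $G$.

\begin{theorem}\label{theo:noncompact}
Let $p\in\cn^N$ be non-zero. Then $\E(p)$ is an eigenfamily on
$$\SL_n(\rn),\ \ \SU^*(2n),\ \ \SU(r,s),\ \ \Sp(n,\rn)\ \ \text{and}\ \ \Sp(r,s).$$
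On $\SO(r,s)$ and $\SO^*(2n)$ the set $\E_V(p)$ is an eigenfamily
whenever $p$ or $V$ is isotropic.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemm:dominant} and Theorem \ref{theo:general}.
\end{proof}

These include the families obtained in \cite{GS} by duality. Indeed,
the holomorphic extension of $\phi_{p,a}$ is given by the same linear
formula, and the change of basis that brings $B$ to standard form
respects isotropy. We close with two remarks which the proofs do not use.

\begin{remark}
Let $G$ be any of the groups above, with $N\ge3$ in the orthogonal
cases, so that $\g^\cn$ acts irreducibly on $\cn^N$. If $a\neq0$, the
vectors $xa^t$ span the whole space as $x$ runs through any one
component of $G$. So for $p\neq0$ the map $a\mapsto\phi_{p,a}$ remains
injective after restriction to a component. By Theorem
\ref{theo:rational}, if $\phi_{p,a}$ and $\phi_{p,b}$ belong to one of
our families and $a,b$ are linearly independent, then
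$\phi_{p,a}/\phi_{p,b}$ is a non-constant harmonic morphism on an open
and dense subset of $G$.
\end{remark}

\begin{remark}
For the same groups the eigenvalues are easily recovered. Use the
metric $-\re\trace ZW$, which extends to the bilinear form
$-\trace ZW$ on $\g^\cn$. Then $C_1=\sum Z_j^2$ for an orthonormal
basis $\{Z_j\}$ of $\g^\cn$. This matrix is scalar by Schur's lemma
and has trace $-\dim G$, so $\lambda=-\dim G/N$.

The numbers $c_k$ depend only on the dominant vector. To find $\mu$ we
may therefore let $p$ and $a^t$ both be $h_1$-eigenvectors of the
matrix $H$ of Lemma \ref{lemm:dominant}, with $pa^t=1$. Then
$\phi=\phi_{p,a}$ has $\mu=\kappa(\phi,\phi)(I)$. For $\glc N$,
$\slc N$ and $\g_B$ the differential $d\phi_I(Z)=pZa^t$ equals
$\trace(a^tpZ)$, $\trace(HZ)$ and $\frac12\trace(HZ)$, respectively.
Hence $\mu$ is $-1$, $-(N-1)/N$ and $-1/2$. Reversing the sign of the
metric reverses the signs of $\lambda$ and $\mu$.
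\end{remark}

\appendix
\section{}\label{app:proof}

Here we prove Theorem \ref{theo:rational}. The argument is independent
of Sections 3--5.

\begin{proof}[Proof of Theorem \ref{theo:rational}]
Let $F$ be holomorphic on an open subset of $\cn^n$, with partial
derivatives $F_i$ and $F_{ij}$. Taking the divergence of
$\grad F(\Phi)=\sum_iF_i(\Phi)\grad\phi_i$ and using the eigenfamily
relations, we get
\begin{equation}\label{eq:radial}
\begin{split}
\tau(F(\Phi))
&=\lambda\sum_iF_i(\Phi)\,\phi_i+\mu\sum_{i,j}F_{ij}(\Phi)\,\phi_i\phi_j\\
&=\Big(\lambda\frac d{dt}+\mu\frac{d^2}{dt^2}\Big)F(t\Phi)\Big|_{t=1}.
\end{split}
\end{equation}

(i) A real harmonic function $f$ on an open subset of $\cn$ is locally
the real part of a holomorphic function $h$. The function
$F=h(P/Q)$ satisfies $F(tz)=F(z)$, so $\tau(F(\Phi))=0$ by
\eqref{eq:radial}. Taking real parts shows that $f(P(\Phi)/Q(\Phi))$ is
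harmonic.

(ii) If $P(\Phi)$ and $Q(\Phi)$ are linearly dependent, then $\Omega$
is empty or the quotient is constant. Conversely, if $\Omega$ is not
dense or the quotient is constant, then some non-trivial linear
combination $u$ of $P(\Phi)$ and $Q(\Phi)$ vanishes on a non-empty open
set. In the real analytic case it follows that $u=0$. In the Riemannian
case \eqref{eq:radial} gives $\tau(u)=cu$ with
$c=d\lambda+d(d-1)\mu$. By Aronszajn's unique continuation theorem
\cite{Aro}, a solution of $\tau(u)=cu$ on a connected Riemannian
manifold that vanishes on a non-empty open set vanishes everywhere. So
again $u=0$, and the two functions are linearly dependent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aro}
N. Aronszajn, {\it A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second
order}, J. Math. Pures Appl. {\bf 36} (1957), 235--249.

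\bibitem{BW}
P. Baird and J. C. Wood, {\it Harmonic Morphisms Between Riemannian
Manifolds}, London Math. Soc. Monogr. {\bf 29}, Oxford Univ. Press (2003).

\bibitem{Fug}
B. Fuglede, {\it Harmonic morphisms between semi-Riemannian manifolds},
Ann. Acad. Sci. Fenn. Math. {\bf 21} (1996), 31--50.

\bibitem{GG}
E. Ghandour and S. Gudmundsson, {\it Explicit harmonic morphisms and
$p$-harmonic functions from the complex and quaternionic
Grassmannians}, Ann. Global Anal. Geom. {\bf 64} (2023), article 15.

\bibitem{Gud}
S. Gudmundsson, {\it New complex-valued harmonic morphisms via rational
exponents}, arXiv:2608.03905 (2026).

\bibitem{GM}
S. Gudmundsson and T. J. Munn, {\it Complex-valued harmonic morphisms
on isotropy irreducible homogeneous spaces}, arXiv:2612.13304 (2026).

\bibitem{GS}
S. Gudmundsson and A. Sakovich, {\it Harmonic morphisms from the
classical compact semisimple Lie groups}, Ann. Global Anal. Geom.
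{\bf 33} (2008), 343--356; arXiv:math/0611574.

\bibitem{GSV}
S. Gudmundsson, M. Svensson and M. Ville, {\it Complete minimal
submanifolds of compact Lie groups}, arXiv:1308.4781 (2013).

\bibitem{Jac}
C. G. J. Jacobi, {\it \"Uber eine particul\"are L\"osung der partiellen
Differentialgleichung $\frac{\partial^2V}{\partial x^2}+
\frac{\partial^2V}{\partial y^2}+\frac{\partial^2V}{\partial z^2}=0$},
J. Reine Angew. Math. {\bf 36} (1848), 113--134.

\bibitem{Kna}
A. W. Knapp, {\it Lie Groups Beyond an Introduction}, 2nd edition,
Progr. Math. {\bf 140}, Birkh\"auser (2002).

\bibitem{Rie}
O. Riedler, {\it Harmonic morphisms, eigenfamilies and symmetry},
PhD thesis, University of M\"unster (2025).

\end{thebibliography}

\end{document}
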